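\documentclass[11pt]{article}
\title{\textsc{A pigeonhole proof of Averkov's bounds\\ for simplices with one interior lattice point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\fr}[1]{\langle #1 \rangle}
\newcommand{\setcond}[2]{\left\{#1 \, : \, #2 \right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Averkov proved that a $d$-dimensional lattice simplex with exactly one interior
lattice point has a chain of faces $G_1 \subseteq \cdots \subseteq G_d$ in which
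$G_i$ has dimension $i$, normalized volume at most $(d+1)^{2^i-1}/i!$ and at
most $i+(d+1)^{2^i-1}$ lattice points. We give a short proof of this theorem
with the same constants. We cut the $i$-dimensional unit cube into
$(d+1)^{2^i-1}$ boxes and apply the pigeonhole principle to these boxes twice.
The argument needs neither the product-sum inequalities nor the theorems of
Minkowski and Blichfeldt.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 52B20;
Secondary 11H06, 11J13

\smallskip
\noindent\emph{Keywords:} barycentric coordinates; lattice simplex; pigeonhole
principle; simultaneous approximation; volume

\section{Introduction}

The books \cite{Bar02,GL87} cover the basic facts on lattices and convex sets
used here. We fix a dimension $d \ge 1$ and a lattice $\bL$ of rank $d$ in
$\real^d$, and we write $\card{X}$ for the number of elements of a set $X$. A
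\emph{lattice simplex} is a simplex with vertices in $\bL$. If $G$ is a lattice
simplex of dimension $i \ge 1$, the vectors of $\bL$ parallel to $G$ form a
lattice $\bM$ of rank $i$. The \emph{normalized volume} of $G$ is
\[
	\vol_\bL(G) := \frac{\vol(G)}{\det \bM},
\]
where $\vol(G)$ is the $i$-dimensional volume.

We study the set $\cT^d$ of $d$-dimensional lattice simplices whose interior
contains exactly one point of $\bL$. These simplices occur in the theory of
toric Fano varieties \cite{BB92} and in integer optimization \cite{AWW11}.
Hensley \cite{Hen83} discovered that their volume is bounded in each dimension.
Averkov \cite{Ave12} refined this by bounding a whole chain of faces. The purpose
of this note is to simplify the proof of his result.

The first step is the following estimate, which is Theorem~3.1.I of \cite{Ave12}.

\begin{theorem} \label{thm:beta}
	If $\beta_0 \ge \cdots \ge \beta_d$ are the barycentric coordinates of the
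	interior lattice point of a simplex $T \in \cT^d$, then
	\[
		\beta_i \ge (d+1)^{-2^i} \qquad \text{for } i=0,\ldots,d.
	\]
\end{theorem}

From it we deduce the main result of that paper, \cite[Theorem~1.2]{Ave12}.

\begin{theorem} \label{thm:main}
	The following assertions are true in every dimension $d \ge 1$.
	\begin{enumerate}[I.]
		\item Each $T \in \cT^d$ has a chain of faces
		$G_1 \subseteq \cdots \subseteq G_d = T$ with $\dim G_i = i$ and
		\begin{align}
			\vol_\bL(G_i) & \le \frac{1}{i!} (d+1)^{2^i-1}, \label{vol:up} \\
			\card{G_i \cap \bL} & \le i + (d+1)^{2^i-1} \label{card:up}
		\end{align}
		for $i=1,\ldots,d$.
		\item Some $T' \in \cT^d$ has a chain of faces
		$G_1 \subseteq \cdots \subseteq G_d = T'$ with $\dim G_i = i$ and
		\begin{align}
			\vol_\bL(G_i) & \ge \frac{1}{i!} \bigl(2^{2^{i-1}}-1\bigr), \label{vol:low} \\
			\card{G_i \cap \bL} & \ge 2^{2^{i-2}} \label{card:low}
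		\end{align}
		for $i=1,\ldots,d$.
	\end{enumerate}
\end{theorem}

The proof of Part~I in \cite{Ave12} has five steps. Minkowski's theorem, applied
to an auxiliary system of linear inequalities, gives the \emph{product-sum
inequalities} for the $\beta_i$. An induction turns these into
Theorem~\ref{thm:beta}. A second application of Minkowski's theorem bounds the
volume of a simplex in terms of the $\beta_i$. A lemma on parallel sections
transfers that bound to faces. Finally, Blichfeldt's inequality converts volumes
into numbers of lattice points.

We keep the induction and replace the other four steps by one subdivision of the
unit cube into $(d+1)^{2^i-1}$ boxes. Placing multiples of
$(\beta_0,\ldots,\beta_{i-1})$ in these boxes proves Theorem~\ref{thm:beta}.
Placing lattice points in the same boxes proves \eqref{vol:up} and
\eqref{card:up} together. Part~II rests on a known example, which we verify for
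completeness.

We now describe related work and the origin of the ideas. The plan of producing
a second interior lattice point by Diophantine approximation of barycentric
coordinates is Hensley's \cite{Hen83}. It was sharpened by Lagarias and Ziegler
\cite[Lemma~2.1]{LZ91} and developed further by Pikhurko \cite{Pik01}. Sorting
fractional parts into boxes is Dirichlet's classical method. Our second use of
the boxes is a counting version of the parallelotope argument in
\cite[Theorem~3.4]{Hen83} and \cite[Lemma~5]{Pik01}, from which we take the
choice of sign. Berg and Henk \cite{BH16} also count lattice points by
subdividing the range of the barycentric coordinates, in the setting of centered
simplices. Sharp bounds for the $\beta_i$ and for the largest faces were found by
Averkov, Kr\"umpelmann and Nill \cite{AKN15}; we do not recover these. Their
proofs, like the later work \cite{Amb16,AKN20,Liu26}, rely on the product-sum
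inequalities or on variants of them. What we have not found in the literature is
the observation that one fixed family of boxes gives both theorems above, with
Averkov's exact constants.

\section{Preliminaries}

We write $\aff$ and $\conv$ for the affine and the convex hull, $o$ for the
origin and $e_1,\ldots,e_d$ for the unit vectors of $\real^d$. The fractional
part of $s \in \real$ is $\fr{s} := s - \lfloor s \rfloor$. The proofs of
Theorems~\ref{thm:beta} and~\ref{thm:main} use just one fact about lattices.

\begin{theorem}[Index formula] \label{thm:index}
	Let $G$ be an $i$-dimensional lattice simplex with vertices
	$p_0,\ldots,p_i$. Then exactly $i! \vol_\bL(G)$ points of $\bL$ have the form
	\[
		p_i + \sum_{j=0}^{i-1} \alpha_j (p_j-p_i)
		\qquad \text{with } \alpha_0,\ldots,\alpha_{i-1} \in [0,1).
	\]
\end{theorem}

Indeed, these points correspond to the cosets in $\bM$ of the sublattice
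generated by the vectors $p_j-p_i$, and the index of a sublattice is the quotient
of the two determinants; see \cite[Chapter~VII, \S2]{Bar02}.

Let $T \in \cT^d$ have vertices $p_0,\ldots,p_d$. The \emph{barycentric
coordinates} of $u \in \real^d$ are the unique numbers $l_0(u),\ldots,l_d(u)$
with $\sum_j l_j(u) = 1$ and $\sum_j l_j(u) p_j = u$. (A sum over $j$ without
limits runs from $0$ to $d$.) They are all positive exactly when $u$ is in the
interior of $T$. Let $p$ be the interior lattice point of $T$ and put
$\beta_j := l_j(p)$. We use the uniqueness of $p$ in the following form.

\begin{lemma} \label{lem:unique}
	Suppose that $x_0,\ldots,x_d \in \real$ satisfy
	\[
		\sum_j x_j = 0, \qquad \sum_j x_j p_j \in \bL, \qquad
		x_j > -\beta_j \ \text{ for all } j.
	\]
	Then $x_0 = \cdots = x_d = 0$.
\end{lemma}
\begin{proof}
	The lattice point $p + \sum_j x_j p_j$ has the positive barycentric
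	coordinates $\beta_j + x_j$, so it is equal to $p$.
\end{proof}

\section{The proofs}

We keep this notation, number the vertices so that
$\beta_0 \ge \cdots \ge \beta_d$, and put $n := d+1$.

For $i \in \{1,\ldots,d\}$ consider the cube $[0,1)^i$, with coordinates numbered
$0,\ldots,i-1$. Divide the range of the $j$-th coordinate into $n^{2^j}$
half-open intervals of equal length. This cuts the cube into
\[
	N_i := n^{1+2+\cdots+2^{i-1}} = n^{2^i-1}
\]
\emph{boxes}. If two points lie in the same box, their $j$-th coordinates differ
by less than $n^{-2^j}$.

\subsection{Multiples of $p$ in boxes (proof of Theorem~\ref{thm:beta})}

If $\beta_i$ is too small, two multiples of $p$ are close to each other modulo
the vertices, and we want to apply Lemma~\ref{lem:unique} to their difference.
The equation $\sum_j x_j = 0$ has to be imposed as a constraint in \cite{Ave12}.
Here it holds automatically, because an integer that is a sum of $n$ numbers from
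$(-\frac1n,\frac1n)$ must be zero.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
	We have $\beta_0 \ge 1/n$, since $\beta_0$ is the largest of $n$ numbers with
	sum $1$. Let $i \ge 1$, assume that $\beta_j \ge n^{-2^j}$ for all $j<i$, and
	suppose for a contradiction that $\beta_i < n^{-2^i} = 1/(nN_i)$.

	Two of the $N_i+1$ points
	\[
		\bigl(\fr{k\beta_0},\ldots,\fr{k\beta_{i-1}}\bigr),
		\qquad k = 0,1,\ldots,N_i,
	\]
	lie in the same box, say those with $k=a$ and $k=b$, where $a>b$. Put
	\[
		x_j := \fr{a\beta_j} - \fr{b\beta_j} \qquad \text{for } j=0,\ldots,d.
	\]
	For $j<i$ we have $|x_j| < n^{-2^j} \le \min\{\beta_j,1/n\}$. For $j \ge i$
	we have $0 \le b\beta_j < a\beta_j \le N_i\beta_i < 1/n$, and so
	$0<x_j<1/n$. Thus $x_j>-\beta_j$ and $|x_j|<1/n$ for every $j$.

	Each $x_j$ differs from $(a-b)\beta_j$ by an integer. As $\sum_j \beta_j=1$
	and $\sum_j \beta_j p_j = p$, it follows that $\sum_j x_j \in \integer$ and
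	$\sum_j x_j p_j \in \bL$. The integer $\sum_j x_j$ has absolute value less
	than $1$, so it is zero. Now Lemma~\ref{lem:unique} gives $x_i=0$, contrary
	to $x_i>0$.
\end{proof}

\subsection{Lattice points in boxes (proof of Theorem~\ref{thm:main}.I)}

\begin{proof}[Proof of Part~I of Theorem~\ref{thm:main}]
	For $i \in \{1,\ldots,d\}$ let $G_i := \conv\{p_0,\ldots,p_i\}$ and
	\[
		X_i := \setcond{u \in \bL \cap \aff G_i}
		{\bigl(l_0(u),\ldots,l_{i-1}(u)\bigr) \in [0,1)^i}.
	\]
	These are the points counted in Theorem~\ref{thm:index}, so
	$\card{X_i} = i!\vol_\bL(G_i)$. Moreover, $X_i$ contains every lattice point
	of $G_i$ other than $p_0,\ldots,p_{i-1}$, so
	$\card{G_i \cap \bL} \le i+\card{X_i}$. Hence both \eqref{vol:up} and
	\eqref{card:up} follow once we show that $\card{X_i} \le N_i$.

	Assign to $u \in X_i$ the box containing $(l_0(u),\ldots,l_{i-1}(u))$.
	Suppose that $u,v \in X_i$ receive the same box, and name them so that
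	$l_i(u) \ge l_i(v)$. The numbers $x_j := l_j(u)-l_j(v)$ satisfy
	$\sum_j x_j = 0$ and $\sum_j x_j p_j = u-v \in \bL$. For $j<i$ we have
	$|x_j| < n^{-2^j} \le \beta_j$ by Theorem~\ref{thm:beta}. Also $x_i \ge 0$,
	and $x_j=0$ for $j>i$. Lemma~\ref{lem:unique} gives $u=v$. So distinct points
	of $X_i$ receive distinct boxes, and $\card{X_i} \le N_i$.
\end{proof}

\subsection{The conclusion}

For Part~II we take the same simplex as \cite{Ave12}. It is Hensley's variant
\cite{Hen83} of the example of Zaks, Perles and Wills \cite{ZPW82}.

\begin{proof}[Proof of Part~II of Theorem~\ref{thm:main}]
	After choosing a basis we may assume that $\bL=\integer^d$. Define $a_0:=1$
	and, for $i \ge 1$,
	\[
		t_i := a_{i-1}+1, \qquad a_i := a_{i-1}t_i = t_1 \cdots t_i.
	\]
	From $a_1=2$ and $a_i \ge a_{i-1}^2$ we get $a_i \ge 2^{2^{i-1}}$ for
	$i \ge 1$. Consequently $t_i \ge 2^{2^{i-2}}$ for $i \ge 2$, and this is also
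	true for $t_1=2$. Summing the identities $1/t_i = 1/a_{i-1}-1/a_i$ gives
	\[
		\frac{1}{t_1}+\cdots+\frac{1}{t_d} = 1-\frac{1}{a_d}.
	\]
	Let $G_i := \conv\{o,t_1e_1,\ldots,t_ie_i\}$ and $T':=G_d$. The interior
	lattice points of $T'$ are the vectors $y$ of positive integers with
	$y_1/t_1+\cdots+y_d/t_d<1$. The vector $(1,\ldots,1)$ is one of them. It is
	the only one, because raising its $j$-th entry adds at least
	$1/t_j \ge 1/a_d$ to the sum. Thus $T' \in \cT^d$. Finally,
	$\vol_\bL(G_i) = a_i/i!$, and the edge of $G_i$ from $o$ to $t_ie_i$ contains
	$t_i+1$ lattice points. This proves \eqref{vol:low} and \eqref{card:low}.
\end{proof}

\begin{remark}[The product-sum inequalities]
	\upshape
	Theorem~1.1 of \cite{Ave12} states that
	\begin{equation} \label{prod:sum}
		\prod_{j \in J} \beta_j \le \sum_{i \in I} \beta_i
	\end{equation}
	whenever $\{0,\ldots,d\}$ is split into two nonempty sets $I$ and $J$. We
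	have not used this, but it also follows quickly from Lemma~\ref{lem:unique}.
	The argument is Averkov's with one variable eliminated; compare also
	\cite[Section~4]{Amb16}.

	Define a linear map $A$ on $\real^J$ by $(Az)_j := m\beta_j - z_j$, where
	$m := \sum_{j \in J} z_j$. It is a rank-one map of trace
	$\sum_{j \in J}\beta_j$ minus the identity, so
	$|\det A| = 1-\sum_{j \in J}\beta_j = \sum_{i \in I}\beta_i>0$. Suppose that
	$z \in \integer^J$ satisfies $|(Az)_j|<\beta_j$ for all $j \in J$. Replacing
	$z$ by $-z$ if necessary, we may assume $m \ge 0$. Put $z_i:=0$ for
	$i \in I$. Lemma~\ref{lem:unique} applies to the numbers
	$x_j := m\beta_j-z_j$, $j=0,\ldots,d$, and gives $Az=o$. Therefore the
	translates of $\prod_{j \in J}[0,\beta_j)$ by the vectors of the lattice
	$A\integer^J$ are pairwise disjoint. A measurable set whose lattice
	translates are disjoint has volume at most the determinant of the lattice,
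	and this is \eqref{prod:sum}.
\end{remark}

\end{document}
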